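\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Free energy of the Heisenberg chain]{A short proof of the free energy asymptotics of the quantum Heisenberg spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Napi\'orkowski and Seiringer that, for every spin, the free energy of the ferromagnetic Heisenberg chain is asymptotic to that of free magnons as the temperature tends to zero. For the lower bound we replace the nearest neighbor coupling by a weak coupling of long range. This can only lower the energy, and it preserves the magnon dispersion at small momenta. The interaction between magnons is then negligible by a pointwise bound, so no information on their correlations is needed. The same proof works in every dimension.
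\end{abstract}


\maketitle

\section{Introduction}

Spin-wave theory \cite{B,HP,D} describes a Heisenberg ferromagnet at low temperature as an ideal gas of bosons, the magnons. In an exact description the magnons have a hard core and attract each other, and neither effect is small at fixed spin. The task in justifying the theory is to show that these effects do not change the free energy to leading order.

In three dimensions this was done by Correggi, Giuliani and Seiringer \cite{CGS}, following non-sharp bounds in \cite{CS,T} and an analysis of the large spin limit in \cite{CG}. For the chain, the asymptotics had been predicted by Takahashi \cite{Ta1,Ta2} and was proved by Napi\'orkowski and Seiringer \cite{NS}. They also obtained the upper bound in two dimensions, where the lower bound was recently supplied by Klippel \cite{K1,K2}.

In all three cases most of the work goes into the lower bound, and into controlling configurations in which two magnons meet. In \cite{CGS} this is done with a differential inequality for the two-particle density. In \cite{NS} a change of coordinates removes the volume excluded by the particles, and the resulting loss of norm is controlled by two estimates on the two-particle density. In \cite{K1,K2} wave functions are extended harmonically to colliding configurations, at a cost estimated by means of effective resistances.

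Here we prove the theorem of \cite{NS} without estimating how often magnons meet in a low energy state. We bound the Hamiltonian from below by a Heisenberg Hamiltonian whose couplings have range $R$ and size $R^{-3}$. In that model the attraction among $N$ magnons is at most $3N^2/R^3$ in every configuration. This is negligible if $R$ is slightly shorter than the thermal wavelength. For the upper bound we apply the min-max principle to finitely many modes, which removes the need for an entropy estimate. We obtain the limit itself, and do not recover the explicit error terms in \cite[Props.~4.1 and~5.1]{NS}.

Several ingredients are known, although we prove all of them below. The localization and the reduction to few magnons follow \cite{CGS,NS}. The map that produces our trial states is that of \cite{NS} in another representation. The splitting of a spin $S$ into $2S$ spins $1/2$ is standard \cite{Na} and is also used in \cite{K1}. Lemma~\ref{lem:path} is the case of a path in Chen's moving particle lemma \cite{Ch}, which in general rests on the octopus inequality of \cite{CLR}; for two steps it is \cite[Eq.~(5.6)]{CGS}. Exchange operators of short and long range have been compared, up to constants, in \cite{AK}, and the softening of an interaction by spreading it out is reminiscent of Dyson's lemma for the dilute Bose gas \cite{D2}. What appears to be new is the observation that such a comparison, made with the sharp constant, disposes of the magnon interaction.

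\section{Model and Main Result}\label{sec:model}

Fix $S\in\{\frac12,1,\frac32,\dots\}$, and let $\vec S_x$ be the spin operators at site $x$ on $\HH_L=\bigotimes_{x=1}^L\C^{2S+1}$. The Hamiltonian of the chain is
\begin{equation}\label{ham}
H_L=\sum_{x=1}^{L-1}h_{x,x+1},\qquad h_{xy}=S^2-\vec S_x\cdot\vec S_y\geq 0\quad (x\neq y).
\end{equation}
We put $h_{xx}=0$ and $Z_L(\beta)=\Tr e^{-\beta H_L}$. Removing a bond shows that $Z_{L+L'}\leq Z_LZ_{L'}$. Hence the free energy per site exists and satisfies
\begin{equation}\label{free}
-\beta f(\beta,S):=\lim_{L\to\infty}\frac1L\ln Z_L(\beta)=\inf_{\ell\geq 1}\frac1\ell\ln Z_\ell(\beta).
\end{equation}

\begin{theorem}[Napi\'orkowski and Seiringer \cite{NS}]\label{thm:main}
For every spin $S\geq 1/2$,
\begin{equation}\label{main}
\lim_{\beta\to\infty}S^{1/2}\beta^{3/2}f(\beta,S)=C_1:=\frac1{2\pi}\int_\R\ln\big(1-e^{-p^2}\big)\,dp=-\frac{\zeta(3/2)}{2\sqrt\pi}.
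\end{equation}
\end{theorem}

The upper bound is proved in Section~\ref{sec:up} and the lower bound in Section~\ref{sec:low}. Appendix~\ref{sec:app}, which is not needed for Theorem~\ref{thm:main}, treats higher dimensions.

Throughout, $S$ is fixed and
\[
m=2S,\qquad \theta=\beta S,\qquad g(s)=-\ln(1-e^{-s}).
\]
The function $g$ is positive and decreasing on $(0,\infty)$, and \eqref{main} says that $-\sqrt\theta\,\beta f$ converges to $|C_1|=\pi^{-1}\int_0^\infty g(p^2)\,dp$.

We use the min-max principle in the following form. Let $A$ be self-adjoint on a finite-dimensional space, and let $B$ be self-adjoint and bounded below, with discrete spectrum. Suppose that $J$ is an injective linear map such that the Rayleigh quotient of $B$ at $J\Phi$ is at most that of $A$ at $\Phi$, for all $\Phi\neq0$. Then $\Tr e^{-\beta A}\leq\Tr e^{-\beta B}$.

\section{Boson Representation}\label{sec:bosons}

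Consider a chain of length $\ell$. We realize each spin $S$ as the symmetric part of $m$ spins $1/2$, labeled by the \emph{slots} $i=(x,\alpha)\in V=[1,\ell]\times[1,m]$. Here and below, intervals of sites or labels consist of integers.

Let $\F$ be the bosonic Fock space over $\C^V$, with vacuum $|\Omega\rangle$, annihilation operators $a_i$, and number operators $n_i=a_i^\dagger a_i$ and $\cN=\sum_i n_i$. For a matrix $T$ on $\C^V$ we write $\dG(T)=\sum_{i,j}T_{ij}a_i^\dagger a_j$. Let $P$ be the projection onto the span of the vectors $|A\rangle=\prod_{i\in A}a_i^\dagger|\Omega\rangle$, $A\subset V$, and write $\Phi(A)=\langle A|\Phi\rangle$. Regarding $A$ as the set of up spins, we identify $(\C^2)^{\otimes V}$ with $P\F$. Then $\HH_\ell$ consists of those vectors in $P\F$ that are invariant under permutations of the slots at each site. On $\HH_\ell$ we have
\begin{equation}\label{spins}
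S^-_x=\sum_{\alpha}a_{(x,\alpha)},\qquad S^3_x+S=N_x:=\sum_\alpha n_{(x,\alpha)}.
\end{equation}

Let $q_{ij}=\frac12(1-E_{ij})$, where $E_{ij}$ is the operator on $P\F$ that exchanges the slots $i$ and $j$. Thus $q_{ii}=0$, while for $i\neq j$ we have $q_{ij}=\frac14-\vec s_i\cdot\vec s_j$ in terms of the spins $1/2$, and
\begin{equation}\label{qform}
\langle\Psi|q_{ij}\Psi\rangle=\frac12\sum_{A\subset V\setminus\{i,j\}}\big|\Psi(A\cup\{i\})-\Psi(A\cup\{j\})\big|^2.
\end{equation}
It follows that
\begin{equation}\label{hq}
h_{xy}=\sum_{\alpha,\gamma=1}^m q_{(x,\alpha),(y,\gamma)}\qquad\text{on }\HH_\ell.
\end{equation}
This includes the case $x=y$, in which both sides vanish. The counterpart of $q_{ij}$ for free bosons is $t_{ij}=\frac12(a_i-a_j)^\dagger(a_i-a_j)$.

\begin{lemma}\label{lem:two}
Let $i\neq j$. For $\Phi\in\F$ with bounded particle number, and for $\Psi\in P\F$,
\begin{align}
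\langle P\Phi|q_{ij}P\Phi\rangle&\leq\langle\Phi|t_{ij}\Phi\rangle,\label{qup}\\
\langle\Psi|q_{ij}\Psi\rangle&=\langle\Psi|(t_{ij}-n_in_j)\Psi\rangle.\label{qlow}
\end{align}
\end{lemma}

\begin{proof}
Expand $\langle\Phi|t_{ij}\Phi\rangle=\frac12\|(a_i-a_j)\Phi\|^2$ in the occupation number basis. The components along $|A\rangle$ with $i,j\notin A$ give the right side of \eqref{qform} for $P\Phi$, which proves \eqref{qup}. If $\Phi=\Psi\in P\F$, the only other components are those for which $A$ contains exactly one of $i$ and $j$. They equal $\pm\Psi(A\cup\{i,j\})$. Each set containing both $i$ and $j$ arises twice in this way, so these components contribute $\langle\Psi|n_in_j\Psi\rangle$.
\end{proof}

Before turning to the proofs, we explain the idea of the lower bound. By \eqref{qlow}, a ferromagnet with arbitrary couplings is a free Bose gas restricted to $\HH_\ell$, together with a pair attraction whose strength is given by the couplings. The restriction only raises eigenvalues, so the attraction is the sole obstacle. For nearest neighbor couplings it is of order one, far above the thermal energy $1/\beta$. But couplings of size $R^{-3}$ and range $R$ produce the same spin stiffness, and we will see that passing to them lowers the Hamiltonian. Magnons of thermal wavelength $\sqrt\theta$ do not notice the change if $R\ll\sqrt\theta$. Up to logarithms, we can take $R\approx\sqrt\theta$ and work in a box that contains a bounded number of magnons. The total attraction is then about $\beta^{-3/2}$, which is much less than $1/\beta$.

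\section{Upper Bound}\label{sec:up}

\begin{proposition}\label{prop:up}
We have $\limsup_{\beta\to\infty}S^{1/2}\beta^{3/2}f(\beta,S)\leq C_1$.
\end{proposition}

\noindent{\it Step 1. Dirichlet boxes.} In a long chain, restrict to the states in which every $(\ell+1)$-th spin has $S^3_x=-S$. If the spin at $y$ is frozen in this way, the quadratic form of $h_{xy}$ is that of $S^2+SS^3_x=SN_x$. The chain therefore splits into independent boxes with Hamiltonian $H^{\rm D}_\ell=H_\ell+S(N_1+N_\ell)$, and the min-max principle gives
\begin{equation}\label{dir}
-\beta f(\beta,S)\geq\frac1{\ell+1}\ln\Tr e^{-\beta H^{\rm D}_\ell}.
\end{equation}

\medskip
\noindent{\it Step 2. Trial space.} The operator
\[
K=\sum_{x=1}^{\ell-1}\sum_{\alpha,\gamma}t_{(x,\alpha),(x+1,\gamma)}+S(N_1+N_\ell)
\]
describes free bosons. On functions independent of $\alpha$, its one-particle operator is $-S\Delta^{\rm D}$, where $\Delta^{\rm D}$ is the Dirichlet Laplacian on $[1,\ell]$. It thus has the orthonormal modes
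\[
u_k(x,\alpha)=\frac{\sin(p_kx)}{\sqrt{S(\ell+1)}},\qquad p_k=\frac{\pi k}{\ell+1},\quad 1\leq k\leq\ell,
\]
with energies $2S(1-\cos p_k)\leq Sp_k^2$. Note that $|u_k|^2\leq2/\ell$.

Fix an integer $M\geq1$ and let $\ell>M^5$. Let $\cM\subset\F$ be spanned by the states that have fewer than $M$ particles in each of $u_1,\dots,u_M$ and no other particles. This space is invariant under $K$, and $\cN\leq M^2$ on it. Its vectors are invariant under permutations of the slots at each site, so $P\cM\subset\HH_\ell$. By \eqref{hq}, \eqref{qup} and $PN_xP\leq N_x$,
\begin{equation}\label{energy}
\langle P\Phi|H^{\rm D}_\ell P\Phi\rangle\leq\langle\Phi|K\Phi\rangle\qquad(\Phi\in\cM).
\end{equation}

If $c_k$ annihilates the mode $u_k$, then $a_i\Phi=\sum_{k\leq M}u_k(i)c_k\Phi$ for $\Phi\in\cM$. Hence $a_i\Phi\in\cM$, and the Cauchy--Schwarz inequality gives $\|a_i\Phi\|^2\leq(2M/\ell)M^2\|\Phi\|^2$. We apply this bound with $a_i\Phi$ in place of $\Phi$. Since $1-P\leq\frac12\sum_in_i(n_i-1)$, we find
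\begin{equation}\label{norm}
\|(1-P)\Phi\|^2\leq\frac12\sum_i\|a_ia_i\Phi\|^2\leq\frac{M^3}\ell\sum_i\|a_i\Phi\|^2\leq\delta\|\Phi\|^2,\qquad\delta:=\frac{M^5}\ell.
\end{equation}

\medskip
\noindent{\it Step 3. Final estimate.} By \eqref{energy}, \eqref{norm} and the min-max principle with $J=P$,
\[
\Tr e^{-\beta H^{\rm D}_\ell}\geq\Tr_\cM e^{-\beta K/(1-\delta)}\geq\prod_{k=1}^M\sum_{\nu=0}^{M-1}e^{-\nu\theta p_k^2/(1-\delta)}.
\]
Take $\ell=\lfloor\lambda\sqrt\theta\rfloor$ with $\lambda>0$ fixed. Then $\delta\to0$ as $\beta\to\infty$, and \eqref{dir} yields
\[
\liminf_{\beta\to\infty}\big(-\sqrt\theta\,\beta f\big)\geq\frac1\lambda\sum_{k=1}^M\ln\sum_{\nu=0}^{M-1}e^{-\nu(\pi k/\lambda)^2}.
\]
As $M\to\infty$, the right side increases to
\[
\frac1\lambda\sum_{k\geq1}g\big((\pi k/\lambda)^2\big)\geq\frac1\pi\int_{\pi/\lambda}^\infty g(p^2)\,dp.
\]
Letting $\lambda\to\infty$ proves Proposition~\ref{prop:up}.\hfill\qed

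\section{Lower Bound}\label{sec:low}

\begin{proposition}\label{prop:low}
We have $\liminf_{\beta\to\infty}S^{1/2}\beta^{3/2}f(\beta,S)\geq C_1$.
\end{proposition}

By \eqref{free} it suffices to bound $Z_\ell(\beta)$ from above for one choice of $\ell$. We take $\theta$ large and set
\begin{equation}\label{par}
R=\lfloor\sqrt\theta/\ln\theta\rfloor,\qquad\kappa=\lceil\ln^3\theta\rceil,\qquad\ell=\kappa R\sim\sqrt\theta\ln^2\theta.
\end{equation}

\medskip
\noindent{\it Step 1. A triangle inequality.}

\begin{lemma}\label{lem:path}
For any sites $x_0,\dots,x_r$, not necessarily distinct,
\begin{equation}\label{path}
h_{x_0,x_r}\leq r\sum_{s=1}^rh_{x_{s-1},x_s}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\Psi\in\HH_\ell$ and let $\rho(i,j)=\langle\Psi|q_{ij}\Psi\rangle^{1/2}$. Given a set $I$ of three slots, associate with each $i\in I$ the vector
\[
v_i=\Big(\Psi\big(A\cup\{i\}\big),\ \Psi\big(A\cup(I\setminus\{i\})\big)\Big)_{A\subset V\setminus I}.
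\]
Splitting the sum in \eqref{qform} according to whether the third slot of $I$ is occupied, we see that $2\rho(i,j)^2=\|v_i-v_j\|^2$ for $i,j\in I$. Hence $\rho$ satisfies the triangle inequality. By \eqref{hq} and the symmetry of $\Psi$, we have $\langle\Psi|h_{xy}\Psi\rangle^{1/2}=m\,\rho((x,1),(y,1))$. Therefore
\[
\langle\Psi|h_{x_0,x_r}\Psi\rangle^{1/2}\leq\sum_{s=1}^r\langle\Psi|h_{x_{s-1},x_s}\Psi\rangle^{1/2},
\]
and \eqref{path} follows by the Cauchy--Schwarz inequality.
\end{proof}

\smallskip
\noindent{\it Step 2. Restriction to few magnons.} Let $\vec S_{\rm tot}=\sum_x\vec S_x$, and let $\HH^0_\ell$ be the kernel of $S^-_{\rm tot}$ in $\HH_\ell$. It is invariant under the commuting operators $H_\ell$ and $\cN$. Each $SU(2)$ multiplet has dimension at most $m\ell+1$ and has its lowest weight vector in $\HH^0_\ell$, so
\begin{equation}\label{su2}
Z_\ell(\beta)\leq(m\ell+1)\Tr_{\HH^0_\ell}e^{-\beta H_\ell}.
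\end{equation}
On $\HH_\ell^0$ the total spin equals $S\ell-\cN\geq0$, and hence
\[
\sum_{x,y=1}^\ell h_{xy}=S\ell(S\ell+1)-\vec S_{\rm tot}^{\,2}=\cN(2S\ell+1-\cN)\geq S\ell\,\cN.
\]
Since $h_{xy}\leq\ell H_\ell$ by Lemma~\ref{lem:path}, we conclude that
\begin{equation}\label{gap}
H_\ell\geq S\ell^{-2}\cN\qquad\text{on }\HH_\ell^0.
\end{equation}

The bounds \eqref{su2} and \eqref{gap} hold for any length and temperature. A chain of length $R$ has at most $R^n$ independent states with $\cN=n$, and $\theta/R^2\geq\ln^2\theta$. For large $\theta$ we thus have
\[
Z_R(\beta/2)\leq(mR+1)\sum_{n\geq0}\big(Re^{-\theta/(2R^2)}\big)^n\leq\theta,
\]
and consequently $Z_\ell(\beta/2)\leq Z_R(\beta/2)^\kappa\leq\theta^\kappa$. Define
\[
N_0=2\kappa\ell^2\theta^{-1}\ln\theta=O(\ln^8\theta),
\]
and let $\cL$ be the subspace of $\HH^0_\ell$ on which $\cN\leq N_0$. On its orthogonal complement in $\HH_\ell^0$ we have $\beta H_\ell/2\geq\kappa\ln\theta$ by \eqref{gap}. The complement therefore contributes at most $\theta^{-\kappa}Z_\ell(\beta/2)\leq1$ to the trace in \eqref{su2}, and
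\begin{equation}\label{few}
Z_\ell(\beta)\leq(m\ell+1)\big(1+\Tr_\cL e^{-\beta H_\ell}\big).
\end{equation}

\medskip
\noindent{\it Step 3. Spreading out the coupling.} We treat the ends of the chain by reflection. Let $\tau:\Z\to[1,\ell]$ be the $2\ell$-periodic map with $\tau(x)=\tau(1-x)=x$ for $x\in[1,\ell]$, and define a matrix $W$ on $\C^\ell$ by
\[
(W\phi)(x)=\frac1{2R+1}\sum_{r=-R}^R\phi(\tau(x+r)).
\]
The functions $\cos(p(x-\frac12))$ with $p=\pi k/\ell$, $0\leq k<\ell$, form an orthogonal basis of $\C^\ell$. As functions on $\Z$ they are unchanged by composition with $\tau$, so they are eigenfunctions of $W$, with eigenvalues
\begin{equation}\label{What}
\widehat W(p)=\frac1{2R+1}\sum_{r=-R}^R\cos(rp)=\frac{\sin((2R+1)p/2)}{(2R+1)\sin(p/2)}.
\end{equation}
In particular $W$ is symmetric. Its rows sum to one, and $0\leq W_{xy}\leq1/R$, because $\tau$ takes each value twice per period and $2R+1\leq2\ell$.

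\begin{lemma}\label{lem:spread}
Let $\sigma=(2R+1)^{-1}\sum_{r=-R}^Rr^2=R(R+1)/3$. Then
\begin{equation}\label{spread}
H_\ell\geq\frac1\sigma\sum_{x,y=1}^\ell W_{xy}h_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r\geq1$. Applying Lemma~\ref{lem:path} to $\tau(x),\tau(x+1),\dots,\tau(x+r)$ gives
\begin{align*}
\sum_{x=1}^\ell\big(h_{x,\tau(x+r)}+h_{x,\tau(x-r)}\big)&=\sum_{x\in\Z/2\ell\Z}h_{\tau(x),\tau(x+r)}\\
&\leq r^2\sum_{x\in\Z/2\ell\Z}h_{\tau(x),\tau(x+1)}=2r^2H_\ell.
\end{align*}
Now sum over $1\leq r\leq R$ and divide by $2R+1$.
\end{proof}

\smallskip
\noindent{\it Step 4. Comparison with free bosons.} Define a symmetric stochastic matrix on $\C^V$ by $Q_{(x,\alpha),(y,\gamma)}=W_{xy}/m$, and let $T=(m/\sigma)(1-Q)$. Then $\sum_{i\neq j}Q_{ij}t_{ij}=\dG(1-Q)$. Combining \eqref{spread}, \eqref{hq} and \eqref{qlow}, we obtain the key inequality
\begin{equation}\label{key}
H_\ell\geq\frac m\sigma\sum_{i\neq j}Q_{ij}\big(t_{ij}-n_in_j\big)\geq\dG(T)-\frac{3\cN^2}{R^3}
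\end{equation}
for quadratic forms on $\HH_\ell$. In the last step we used only that $mQ_{ij}/\sigma\leq3/R^3$.

On functions independent of $\alpha$, the eigenvalues of $T$ are
\[
S\omega(p),\qquad\omega(p)=\frac2\sigma\big(1-\widehat W(p)\big),\qquad p=\frac{\pi k}\ell,\quad0\leq k<\ell.
\]
On the orthogonal complement of these functions $Q$ vanishes and $T=2S/\sigma$. So $T$ has a single zero mode, the constant function. This mode is empty for $\Psi\in\cL$, since $\sum_ia_i\Psi=S^-_{\rm tot}\Psi=0$ by \eqref{spins}. In other words, $\cL$ is a subspace of the Fock space over the remaining modes. By \eqref{key} and the min-max principle,
\begin{equation}\label{bose}
\ln\Tr_\cL e^{-\beta H_\ell}\leq\frac{3\beta N_0^2}{R^3}+\sum_{E>0}g(\beta E),
\end{equation}
where $E$ runs over the positive eigenvalues of $T$, with multiplicity. The first term on the right is $O(\theta^{-1/2}\ln^{19}\theta)$ and tends to zero.

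\medskip
\noindent{\it Step 5. Final estimate.} The inequality $1-\cos s\geq\frac12s^2(1-s^2/12)$ and the definition of $\sigma$ show that $\omega(p)\geq p^2(1-R^2p^2/12)$. We use this for $p\leq2/R$. For $2/R\leq p\leq\pi$, formula \eqref{What} and $\sin(p/2)\geq p/\pi$ give $\widehat W(p)\leq\pi/4$. Since $2/\sigma\geq3/R^2$, it follows that $\omega(p)\geq1/(2R^2)$ in this range. For fixed $0<\epsilon<1$ we therefore have
\begin{equation}\label{disp}
\omega(p)\geq\begin{cases}(1-\epsilon)p^2&\text{if }0\leq p\leq\epsilon/R,\\ \epsilon^2/(2R^2)&\text{if }\epsilon/R<p\leq\pi.\end{cases}
\end{equation}
The second bound also holds for $2/\sigma$. As $T$ has $m\ell$ eigenvalues and $\theta/R^2\geq\ln^2\theta$,
\begin{align*}
\sum_{E>0}g(\beta E)&\leq\sum_{k\geq1}g\big((1-\epsilon)\theta(\pi k/\ell)^2\big)+m\ell\,g\big(\tfrac12\epsilon^2\ln^2\theta\big)\\
&\leq\frac{|C_1|\,\ell}{\sqrt{(1-\epsilon)\theta}}+o(1),
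\end{align*}
where we bounded the sum over $k$ by the integral over $(0,\infty)$. Together with \eqref{free}, \eqref{few} and \eqref{bose}, this gives
\[
-\sqrt\theta\,\beta f\leq\frac{\sqrt\theta}\ell\ln Z_\ell(\beta)\leq\frac{|C_1|}{\sqrt{1-\epsilon}}+\frac{\sqrt\theta}\ell\,O(\ln\theta).
\]
The last term is $O(1/\ln\theta)$ by \eqref{par}. Letting $\beta\to\infty$ and then $\epsilon\to0$ proves Proposition~\ref{prop:low}, and with it Theorem~\ref{thm:main}.\hfill\qed

\appendix
\section{Higher dimensions}\label{sec:app}

Let $f_d(\beta,S)$ be the free energy per site of $\sum_{\langle x,y\rangle}h_{xy}$ on $\Z^d$, where each nearest neighbor pair is counted once. The argument above also gives the following result, which contains the leading asymptotics of \cite{K1} for $d=2$ and of \cite{CGS} for $d=3$.

\begin{theorem}
For every $d\geq1$ and every spin $S\geq1/2$,
\[
\lim_{\beta\to\infty}S^{d/2}\beta^{1+d/2}f_d(\beta,S)=C_d:=\frac1{(2\pi)^d}\int_{\R^d}\ln\big(1-e^{-|p|^2}\big)\,dp.
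\]
\end{theorem}

\begin{proof}
We now write $H_\ell$ and $Z_\ell$ for the cube $[1,\ell]^d$. Lemmas~\ref{lem:two} and~\ref{lem:path} do not depend on the geometry.

For the upper bound, freeze the spins on the hyperplanes that separate cubes of side $\ell$. Each bond leaving a cube at $x$ then contributes $SN_x$. Build $\cM$ from the product sine modes with $k\in[1,M]^d$, each with fewer than $M$ particles. These satisfy $|u_k|^2\leq(2/\ell)^d$, and $\cN\leq M^{d+1}$ on $\cM$. Hence \eqref{norm} holds with $\delta=\frac12(2M/\ell)^dM^{2d+2}$. The limits in Step~3 of Section~\ref{sec:up} give
\[
\liminf_{\beta\to\infty}\big(-\theta^{d/2}\beta f_d\big)\geq\pi^{-d}\int_{[\pi/\lambda,\infty)^d}g(|p|^2)\,dp,
\]
and the right side tends to $|C_d|$ as $\lambda\to\infty$.

For the lower bound, keep the parameters \eqref{par}. Removing bonds shows that $-\beta f_d\leq\ell^{-d}\ln Z_\ell(\beta)$. Join $x$ to $y$ by changing one coordinate after another. These paths have length at most $d\ell$, and each bond lies on at most $\ell^{d+1}$ of them. Lemma~\ref{lem:path} therefore gives $\sum_{x,y}h_{xy}\leq d\ell^{d+2}H_\ell$. The left side is at least $S\ell^d\cN$ on $\HH_\ell^0$, so \eqref{gap} becomes $H_\ell\geq S\cN/(d\ell^2)$. As before, it follows that $Z_R(\beta/2)\leq\theta^d$ and $Z_\ell(\beta/2)\leq\theta^{d\kappa^d}$ for large $\theta$. Thus \eqref{few} holds with prefactor $m\ell^d+1$ and
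\[
N_0=2d^2\kappa^d\ell^2\theta^{-1}\ln\theta=O(\ln^{3d+5}\theta).
\]

Apply Lemma~\ref{lem:spread} on each lattice line in direction $\mu$, and let $T_\mu$ be defined as $T$ was, with $W$ acting on the $\mu$-th coordinate. Summing \eqref{key} over the directions gives
\[
H_\ell\geq\dG(T_1+\dots+T_d)-3d\,\cN^2/R^3.
\]
Again $\beta N_0^2/R^3\to0$, and the constant mode is empty on $\cL$. The eigenvalues of $T_1+\dots+T_d$ are $S\sum_\mu\omega(p_\mu)$, with $p=\pi k/\ell$ and $k\in[0,\ell-1]^d$, and $2dS/\sigma$ for all other modes. By \eqref{disp}, those with $\max_\mu p_\mu\leq\epsilon/R$ are at least $(1-\epsilon)S|p|^2$. All the rest are at least $S\epsilon^2/(2R^2)$ and contribute $o(1)$ to the sum in \eqref{bose}. Group the former by the number $j\geq1$ of non-zero components of $k$, and bound each sum by an integral. This yields
\[
\ln Z_\ell(\beta)\leq\sum_{j=1}^d\binom dj|C_j|\bigg(\frac\ell{\sqrt{(1-\epsilon)\theta}}\bigg)^j+O(\ln\theta).
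\]
Since $\ell/\sqrt\theta\sim\ln^2\theta$, only the term $j=d$ survives multiplication by $(\sqrt\theta/\ell)^d$ as $\beta\to\infty$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} G. Alon and G. Kozma, \emph{Comparing with octopi}, arXiv:1811.10537.

\bibitem{B} F. Bloch, \emph{Zur Theorie des Ferromagnetismus}, Z. Phys. \textbf{61} (1930), 206--219.

\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{Ch} J. P. Chen, \emph{The moving particle lemma for the exclusion process on a weighted graph}, Electron. Commun. Probab. \textbf{22} (2017); arXiv:1606.01577.

\bibitem{CS} J. G. Conlon and J. P. Solovej, \emph{Upper bound on the free energy of the spin 1/2 Heisenberg ferromagnet}, Lett. Math. Phys. \textbf{23} (1991), 223--231.

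\bibitem{CG} M. Correggi and A. Giuliani, \emph{The free energy of the quantum Heisenberg ferromagnet at large spin}, J. Stat. Phys. \textbf{149} (2012), 234--245.

\bibitem{CGS} M. Correggi, A. Giuliani and R. Seiringer, \emph{Validity of the spin-wave approximation for the free energy of the Heisenberg ferromagnet}, Commun. Math. Phys. \textbf{339} (2015), 279--307.

\bibitem{D} F. J. Dyson, \emph{General theory of spin-wave interactions}, Phys. Rev. \textbf{102} (1956), 1217--1230.

\bibitem{D2} F. J. Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. \textbf{106} (1957), 20--26.

\bibitem{HP} T. Holstein and H. Primakoff, \emph{Field dependence of the intrinsic domain magnetization of a ferromagnet}, Phys. Rev. \textbf{58} (1940), 1098--1113.

\bibitem{K1} A. Klippel, \emph{Free-energy asymptotics of the two-dimensional quantum Heisenberg ferromagnet}, arXiv:2608.25506.

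\bibitem{K2} A. Klippel, \emph{Finite- and long-range spin-wave free-energy asymptotics for the two-dimensional quantum Heisenberg ferromagnet}, arXiv:2610.10736.

\bibitem{Na} B. Nachtergaele, \emph{Quasi-state decompositions for quantum spin systems}, in: Probability Theory and Mathematical Statistics (Vilnius, 1993), 1994, 565--590.

\bibitem{NS} M. Napi\'orkowski and R. Seiringer, \emph{Free energy asymptotics of the quantum Heisenberg spin chain}, Lett. Math. Phys. \textbf{111} (2021), article 31.

\bibitem{Ta1} M. Takahashi, \emph{One-dimensional Heisenberg model at finite temperature}, Prog. Theor. Phys. \textbf{46} (1971), 401--415.

\bibitem{Ta2} M. Takahashi, \emph{Quantum Heisenberg ferromagnets in one and two dimensions at low temperature}, Prog. Theor. Phys. Suppl. \textbf{87} (1986), 233--246.

\bibitem{T} B. T\'oth, \emph{Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet}, Lett. Math. Phys. \textbf{28} (1993), 75--84.

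\end{thebibliography}

\end{document}
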